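\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Stochastic continuity equations with Sobolev noise]{Renormalization of stochastic continuity equations with Sobolev noise on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

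\begin{document}

\begin{abstract}
We study the Stratonovich equation
$$d\rho+\Div(\rho u)\,dt+\sum_{i=1}^N\Div(\rho a_i)\circ dW^i=0$$
on a closed Riemannian manifold, with noise fields $a_i$ that have a single Sobolev derivative and may be degenerate. For $1<p<\infty$ we prove that weak $L^p$ solutions are unique and renormalized whenever $u\in L^1_tW^{1,p'}$ and $a_i\in L^2_tW^{1,2p'}$. Nothing further is assumed about the divergences or the It\^o--Stratonovich correction. For $L^2$ solutions this replaces the smooth noise of Galimberti and Karlsen by $W^{1,4}$ noise. The result extends to $p=\infty$ under a condition that holds for divergence-free noise. In every dimension $d\ge2$ the exponent $2p'$ is optimal. The proof combines a nonlinear regularization of the $L^1$ norm with energy estimates for the two-point correlation function.
\end{abstract}

\maketitle
{\small\tableofcontents}

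\section{Introduction}

Transport noise is a standard model for the unresolved scales of a flow. It is usually written in Stratonovich form, which respects changes of coordinates and is therefore the natural choice on a curved domain. When the noise is rough, this choice has a cost. The It\^o--Stratonovich correction contains one derivative of the noise coefficients, and the usual regularization arguments spend a second derivative on it. We show that the second derivative is unnecessary, and we find the exact integrability required of the first.

Let $(M,h)$ be a smooth closed Riemannian manifold of dimension $d$. We consider
\begin{equation}\label{eq:main}
d\rho+\Div(\rho u)\,dt+\sum_{i=1}^N\Div(\rho a_i)\circ dW^i=0\quad\text{on }[0,T]\times M,\qquad \rho(0)=\rho_0,
\end{equation}
where $u,a_1,\dots,a_N$ are deterministic vector fields and $W^1,\dots,W^N$ are independent Brownian motions.

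Without noise, DiPerna and Lions \cite{DL} proved that $L^p$ solutions obey the chain rule, or are \emph{renormalized}, when $u\in L^1_tW^{1,p'}$ with $1/p+1/p'=1$. Ambrosio \cite{Amb} treated bounded solutions and $BV$ fields. For fields with bounded divergence, the optimal range of uniqueness was recently settled by Colombo and Sorella \cite{CS}.

Galimberti and Karlsen \cite{GK} proved that weak $L^2$ solutions of \eqref{eq:main} are renormalized if $u\in L^1_tW^{1,2}$ and the $a_i$ are smooth. They deduced uniqueness when $\Div u\in L^1_tL^\infty$, and later relaxed this condition for a specially chosen elliptic noise \cite{GK2}. In \cite[Remark 3.3]{GK} they left open the extension to $a_i\in W^{1,q}$ with $q\ge4$.

The closest result with rough noise is due to Punshon-Smith \cite{PS}. It concerns the It\^o equation on $\R^d$, $L^p$ solutions with $p\ge2$, and noise in $W^{1,2p/(p-2)}$, which means Lipschitz noise for $p=2$. Both \cite{GK} and \cite{PS} rest on a second order commutator estimate, see also \cite{PSS,Pang}. Applied to \eqref{eq:main}, that method needs a Sobolev derivative of the It\^o drift $u+\frac12\sum_i\nabla_{a_i}a_i$. The same is true of the results on degenerate It\^o equations with Sobolev coefficients in \cite{Zhang,FLT}. Recent work on the associated Fokker--Planck equations \cite{LM} also places its regularity assumptions on the It\^o drift. Le Bris and Lions \cite{LBL} handle degenerate parabolic equations with $H^1$ coefficients, within a class of solutions assumed to have finite energy.

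Our main result, Theorem \ref{thm:main}, gives renormalization of all weak $L^p$ solutions, $1<p<\infty$, under the sole assumption
$$u\in L^1_tW^{1,p'},\qquad a_i\in L^2_tW^{1,2p'}.$$
Here $\nabla_{a_i}a_i$ need not have any weak derivative. The case $p=2$ answers the question in \cite{GK}, including the endpoint $q=4$. Uniqueness holds with no bound on any divergence. Theorem \ref{thm:sharp} shows that both conclusions fail for $a_i\in W^{1,q}$ with any $q<2p'$, even when $u=0$. We know of no earlier renormalization theorem for general degenerate Stratonovich noise with one derivative, even in Euclidean space. The limitations of our results are listed in Remark \ref{rem:limits}.

The proof has two main parts. The first is an $L^1$ contraction for signed distributional solutions of degenerate Fokker--Planck equations. We obtain it by regularizing the $L^1$ norm through a quasilinear elliptic problem. This is related to the negative norms of Brezis and Crandall \cite{BC} and to the dual distances of Seis \cite{Seis}, and it uses the doubling argument of Ishii and Lions \cite{IL}. The second part shows that every weak solution is a strong limit of classical solutions, in the spirit of Bouchut and Crippa \cite{BoC}. There we use the parabolic equations satisfied by moments of the solution, as in Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}, and a blow-up of the diagonal, as in Bailleul and Gubinelli \cite{BG}.

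Section \ref{sec:background} fixes the notation and hypotheses, and Section \ref{sec:results} states the results. The main theorem is explained informally in Section \ref{sec:informal} and proved in Section \ref{sec:proof}. Its corollaries are derived in Section \ref{sec:cor}, and the counterexample is built in Section \ref{sec:sharp}. Three auxiliary lemmas are placed in the appendix.

\section{Background material and hypotheses}\label{sec:background}

\subsection{Geometric framework}
Divergences, the norms $\|\cdot\|_p$ and the pairing $\pr{f}{g}=\int fg$ refer to the Riemannian volume $dV_h$. A vector field $X$ acts on functions by $\psi\mapsto X(\psi)$. We fix $p\in(1,\infty]$, so that $p'<\infty$, and assume
\begin{equation}\label{eq:hyp}
u\in L^1(0,T;W^{1,p'}),\qquad a_1,\dots,a_N\in L^2(0,T;W^{1,2p'}).
\end{equation}
Set
$$c_i=\Div a_i,\qquad L\psi=u(\psi)+\frac12\sum_ia_i(a_i(\psi)),\qquad \Lambda=\sum_i\Div(c_ia_i).$$
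For smooth $\psi$ we have $L\psi\in L^1_tL^{p'}$. The quantity $\Lambda$, written $\sum_i\Lambda_i(1)$ in \cite{GK}, is in general only a distribution.

On a flat torus $\T^n$, $J_\delta$ denotes convolution in space with an even, nonnegative, smooth mollifier of radius $\delta$. For a vector field $X$ on $\T^n$, $X\oplus X$ is the field $(X(x),X(y))$ on $\T^{2n}$.

\subsection{Stochastic framework}
The $W^i$ are Brownian motions with respect to a complete right-continuous filtration, which may be larger than the one they generate. We write $\X^p=L^p(M;L^2(\Omega))$. Thus $\X^2=L^2(\Omega\times M)$, and $\X^p$ contains $L^p(\Omega\times M)$ for $p\ge2$.

We shall also use the damped and forced equation on $\T^n$,
\begin{equation}\label{eq:damped}
d\varrho+\bigl(\Div(\varrho u)+\lambda\varrho\bigr)\,dt+\sum_i\Div(\varrho a_i)\circ dW^i=S\,dt,\qquad\varrho(0)=\varrho_0,
\end{equation}
with deterministic $\lambda\ge0$. Call $(\varrho_0,S)$ \emph{regular data} if $\varrho_0$ is smooth and $S$ is progressively measurable, with $S$ and each of its spatial derivatives bounded.

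Suppose $u,a_i,\lambda$ are smooth. By \cite[Chapters 4 and 6]{Kun}, they generate a stochastic flow $X_t$ of diffeomorphisms, and regular data give a classical solution $\varrho$ whose spatial derivatives have bounded moments of all orders. The function $\varrho(t,X_t)\det\nabla X_t$ solves a linear ODE with damping $\lambda(t,X_t)$ and source $S(t,X_t)\det\nabla X_t$. Hence, almost surely,
\begin{equation}\label{eq:L1}
\|\varrho(t)\|_1+\int_0^t\|\lambda\varrho\|_1\,ds\le\|\varrho_0\|_1+\int_0^t\|S\|_1\,ds.
\end{equation}

\section{Weak solutions and main results}\label{sec:results}

As usual for rough coefficients, \eqref{eq:main} is interpreted through its It\^o form.

\begin{definition}[weak $L^p$ solution]\label{def:weak}
Let $\rho_0\in L^p(M)$. A weak $L^p$ solution of \eqref{eq:main} is a progressively measurable $L^1(M)$-valued process $\rho$ with $\sup_t\|\rho(t)\|_{\X^p}<\infty$ such that, for all $\psi\in C^\infty(M)$ and $t\in[0,T]$, almost surely
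$$\pr{\rho(t)}{\psi}=\pr{\rho_0}{\psi}+\int_0^t\pr{\rho}{L\psi}ds+\sum_i\int_0^t\pr{\rho}{a_i(\psi)}dW^i.$$
Weak solutions of \eqref{eq:damped} are defined in the same way.
\end{definition}

For $p=2$ and smooth $a_i$ this is, up to the choice of a version, \cite[Definition 3.2]{GK}.

Call $F\in C^\infty(\R)$ \emph{admissible} if $F''$ has compact support, and put $G(\xi)=\xi F'(\xi)-F(\xi)$. Then $F'$, $G$ and $\xi^2F''$ are bounded. The renormalized equation of \cite{GK} contains the product $G(\rho)\Lambda$, which we have to define. For $\phi=(\phi_1,\dots,\phi_N)$ smooth on $[0,T]\times M$, let
\begin{equation}\label{eq:Z}
Z_t[\phi]=\sum_i\int_0^t\pr{G(\rho)\psi}{\Div(\phi_ia_i)}ds.
\end{equation}

\begin{definition}[renormalization property]\label{def:ren}
A weak $L^p$ solution $\rho$ is renormalizable if the following hold.

(a) $|\rho|$ is a weak $L^p$ solution with datum $|\rho_0|$.

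(b) For all admissible $F$, all $\psi\in C^\infty(M)$ and all $t\in[0,T]$, the variables $Z_t[\phi]$ have a limit $Z_t$ in $L^1(\Omega)$ as $\phi\to c=(c_1,\dots,c_N)$ in $L^2((0,T)\times M)$, and almost surely
\begin{equation}\label{eq:ren}
\begin{split}
\pr{F(\rho(t))}{\psi}&=\pr{F(\rho_0)}{\psi}+\int_0^t\pr{F(\rho)}{L\psi}ds\\
&\quad+\sum_i\int_0^t\bigl(\pr{F(\rho)}{a_i(\psi)}-\pr{G(\rho)}{c_i\psi}\bigr)\,dW^i\\
&\quad-\int_0^t\Bigl\langle G(\rho),\psi\Div u+\sum_ic_i\,a_i(\psi)\Bigr\rangle ds\\
&\quad+\frac12\sum_i\int_0^t\pr{\rho^2F''(\rho)}{c_i^2\psi}ds-\frac12Z_t.
\end{split}
\end{equation}
\end{definition}

\begin{theorem}[renormalization property]\label{thm:main}
Let $1<p\le\infty$ and assume \eqref{eq:hyp}. If $p=\infty$, assume also that $\Lambda\in L^1((0,T)\times M)$. Then every weak $L^p$ solution of \eqref{eq:main} is renormalizable. Moreover, whenever $\Lambda\in L^1((0,T)\times M)$,
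\begin{equation}\label{eq:Zclassical}
Z_t=\int_0^t\pr{G(\rho)\psi}{\Lambda}ds.
\end{equation}
\end{theorem}

In particular, the theorem covers bounded solutions with $W^{1,1}$ drift and divergence-free $H^1$ noise. The first corollary enlarges the class of nonlinearities. For $p=2$, smooth $a_i$ and bounded $F''$, it gives \cite[Theorem 3.2]{GK}.

\begin{corollary}[general nonlinearities]\label{cor:F}
Assume \eqref{eq:hyp} and $\Lambda\in L^1_tL^{p'}$, and let $\rho$ be a weak $L^p$ solution. Then \eqref{eq:ren}, with $Z_t$ given by \eqref{eq:Zclassical}, holds for every $F\in C^2(\R)$ such that $F'$ is bounded and $\rho^2F''(\rho)\sum_ic_i^2\in L^1(\Omega\times(0,T)\times M)$.
\end{corollary}

\begin{corollary}[uniqueness]\label{cor:uniq}
Let $1<p\le\infty$ and assume only \eqref{eq:hyp}. Then \eqref{eq:main} has at most one weak $L^p$ solution for each $\rho_0$.
\end{corollary}

\begin{corollary}[a priori estimate]\label{cor:mass}
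In the setting of Theorem \ref{thm:main}, $\|\rho(t)\|_1=\|\rho_0\|_1$ almost surely for each $t$. If $\rho_0\ge0$, then $\rho(t)\ge0$.
\end{corollary}

\begin{theorem}[sharpness]\label{thm:sharp}
Let $d\ge2$, $1<p\le\infty$, $1\le q<2p'$ and $u=0$. There are time-independent fields $a_1,a_2\in W^{1,q}$ and a datum $\rho_0\in L^p(M)$ with the following properties.
\begin{enumerate}
\item For smooth $\psi$, the functions $a_i(\psi)$ and $L\psi$ lie in $L^{p'}$, so Definition \ref{def:weak} makes sense.
\item The process constantly equal to $\rho_0$ is a weak $L^p$ solution.
\item Another weak $L^p$ solution $\rho$ satisfies $\E\|\rho(t)\|_1<\|\rho_0\|_1$ for some $t$. In particular it is not renormalizable.
\end{enumerate}
For $p=\infty$ the fields are divergence-free, and \eqref{eq:ren} fails as well as (a).
\end{theorem}

\begin{remark}\label{rem:limits}
We do not treat $p=1$, and we have not removed the condition $\Lambda\in L^1$ from Theorem \ref{thm:main} when $p=\infty$. For $p<\infty$, the fields in Theorem \ref{thm:sharp} have unbounded divergence, and what we show to fail is uniqueness and property (a). In view of \cite{CS}, bounded divergence may allow a larger range of exponents. As in \cite{GK}, existence of solutions is not addressed.
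\end{remark}

\section{Informal proof of Theorem \ref{thm:main}}\label{sec:informal}

Suppose first that the coefficients are smooth and that $\varrho$ is a classical solution of \eqref{eq:damped} with $\lambda=0$. The Stratonovich chain rule gives
\begin{multline*}
dF(\varrho)+\bigl(\Div(F(\varrho)u)+G(\varrho)\Div u\bigr)dt\\+\sum_i\bigl(\Div(F(\varrho)a_i)+G(\varrho)c_i\bigr)\circ dW^i=F'(\varrho)S\,dt.
\end{multline*}
Convert to It\^o form, using the same formula for $G(\varrho)$, the identity $\xi G'=\xi^2F''$, and $\Lambda=\sum_i(a_i(c_i)+c_i^2)$. The result is \eqref{eq:ren} with $Z_t=Z_t[c]$ and with the additional term
\begin{equation}\label{eq:extra}
\int_0^t\pr{F'(\varrho)S}{\psi}ds
\end{equation}
on the right. This computation is exact and will be used later. The rest of this section is only motivation.

Mollifying a weak solution produces a commutator containing $\eps^{-1}(v(x)-v(y))$, where $v=\nabla_aa$ and $|x-y|\le\eps$. Under \eqref{eq:hyp} this quotient is unbounded. However, it is the derivative of $\eps^{-1}(a(x)-a(y))$ along $A=a\oplus a$, and the latter quotient is bounded in $L^{2p'}$. One would like to integrate by parts along $A$.

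The solution has no regularity in that direction, but its correlation $f(x,y)=\E[\rho(x)\rho(y)]$ does. Indeed, $f$ solves a degenerate parabolic equation whose dissipation is $\int|A(f)|^2$. If this energy is controlled at every scale near the diagonal, the equation can be restricted to $x=y$, which gives the chain rule for $\E\rho^2$.

We can prove the energy bound for limits of classical solutions. To show that an arbitrary weak solution is such a limit, we need uniqueness for the equation of $f$ with no energy assumption. Finally, unbounded divergences are handled by adding a large damping $\lambda\rho$ to both sides of \eqref{eq:main} and treating the copy on the right as a given source.

\section{Rigorous proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reduction to a flat torus}\label{sec:torus}
Embed $M$ in $\R^n$ with $\kappa=n-d\ge1$. Let $\pi:E\to M$ be the normal bundle, with fibre variable $\nu$. Near the zero section, the map $(x,\nu)\mapsto x+\nu$ pulls Lebesgue measure back to $j(x,\nu)\,dV_h\,d\nu$, with $j$ smooth and positive. The map
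$$(x,\nu)\mapsto\Bigl(x,\Bigl(\kappa\int_0^1j(x,s\nu)s^{\kappa-1}ds\Bigr)^{1/\kappa}\nu\Bigr)$$
is a diffeomorphism near the zero section, and its fibrewise Jacobian is $j$. Hence a tube $\{|\nu|<\delta_0\}$ with the measure $dV_h\,d\nu$ can be identified with an open subset of a flat torus $\T^n$ with Lebesgue measure.

Let $X^H$ be the horizontal lift of a field $X$ for the normal connection. In a local orthonormal frame of $E$,
$$X^H=X^l\bigl(\partial_l-(\omega_l\nu)\cdot\partial_\nu\bigr)$$
with skew-symmetric matrices $\omega_l(x)$. Therefore $X^H(|\nu|^2)=0$ and $\Div X^H=(\Div X)\circ\pi$.

Take nonnegative radial cut-offs $\chi_0,\chi_1,\chi_2$ supported in the tube, each equal to one near the support of the previous one, with $\int\chi_0\,d\nu=1$. Put $\hat X=\chi_2X^H$ and $\hat\rho=\chi_1\,\rho\circ\pi$. The fields $\hat u,\hat a_i$ satisfy \eqref{eq:hyp}, and $\hat\Lambda=\chi_2^2\,\Lambda\circ\pi$. For $\Psi\in W^{1,1}(\T^n)$,
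$$\int\chi_1\hat X(\Psi)\,d\nu=X\Bigl(\int\chi_1\Psi\,d\nu\Bigr),$$
so $\hat\rho$ is a weak $L^p$ solution on $\T^n$.

Conversely, take the conclusions of Theorem \ref{thm:main} for $\hat\rho$, with test function $\chi_0\,\psi\circ\pi$ and with $\chi_2\,\phi\circ\pi$ in \eqref{eq:Z}. They reduce term by term to the conclusions for $\rho$. We may therefore assume $M=\T^n$ in the rest of this section.

\subsection{An $L^1$ contraction for Fokker--Planck equations}

\begin{proposition}[$L^1$ contraction]\label{prop:FP}
On a flat torus, let $U\in L^1_tW^{1,p'}$, $A_i\in L^2_tW^{1,2p'}$, $0\le\mu\in L^1_tL^{p'}$ and $Q\in L^1_{t,x}$. Set $\mathcal L=U+\frac12\sum_iA_i^2$. Suppose that $\sup_t\|f(t)\|_p<\infty$ and that, for all smooth $\psi$ and all $t$,
\begin{equation}\label{eq:FP}
\pr{f(t)}{\psi}=\pr{f(0)}{\psi}+\int_0^t\bigl(\pr{f}{\mathcal L\psi-\mu\psi}+\pr{Q}{\psi}\bigr)ds.
\end{equation}
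Then $\|f(t)\|_1\le\|f(0)\|_1+\int_0^t\|Q\|_1\,ds$.
\end{proposition}

For the proof, fix an even integer $m\ge4$ and define
$$\Phi(P)=\frac{|P|^2}2+\frac{|P|^m}m,\qquad B(\zeta)=1-\sqrt{1-\zeta^2},\qquad\gamma=B'.$$
On $(-1,1)$ we have $0\le B\le1$, $\gamma'\ge1$ and $\gamma^2\le\gamma'$. With $\varpi=1+|P|^{m-2}$,
\begin{equation}\label{eq:Phi}
\varpi I\le\Phi''(P)\le(m-1)\varpi I,\qquad|\Phi'(P)|=\varpi|P|,\qquad\varpi|P|^2\le m\Phi(P).
\end{equation}
For $f\in L^1$ and $0<\eps<1$, let
$$\N_\eps(f)=\sup\Bigl\{\int\bigl(f\zeta-\eps B(\zeta)-\Phi(\eps\nabla\zeta)\bigr):\ \zeta\text{ smooth},\ |\zeta|\le1\Bigr\}.$$
This functional is convex and $1$-Lipschitz on $L^1$, and $0\le\N_\eps(f)\le\|f\|_1$. Testing with a fixed $\zeta$ shows that $\N_\eps(f)\to\|f\|_1$ as $\eps\to0$.

\begin{lemma}[the maximizer]\label{lem:max}
For smooth $f$, the supremum is attained at the unique smooth function $\zeta$ with $|\zeta|<1$ and
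\begin{equation}\label{eq:EL}
\eps\gamma(\zeta)-\eps\Div\Phi'(P)=f,\qquad P=\eps\nabla\zeta.
\end{equation}
It satisfies $\|\Phi(P)\|_1\le\|f\|_1$ and $\|\Phi(P)\|_p\le C\|f\|_p$, with $C$ independent of $\eps$. The maximizers for two smooth data satisfy
\begin{equation}\label{eq:mono}
\eps\|\zeta-\tilde\zeta\|_2^2+\int\Phi(P-\tilde P)\le C\|f-\tilde f\|_1.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting two copies of \eqref{eq:EL} and testing with $\zeta-\tilde\zeta$ gives \eqref{eq:mono}, and hence uniqueness.

We next bound a smooth solution in terms of $\theta=\|f\|_\infty>0$. The maximum principle gives $\eps|\gamma(\zeta)|\le\theta$. Define $b>0$ by $(\eps b)^2+(\eps b)^m=2\theta$, and let $\omega(s)=2bs-b^2s^2/4$ on $[0,2/b]$. Then $\omega'\ge b$, $\omega''=-b^2/2$ and $\omega(2/b)=3$.

Regard $\zeta$ as a periodic function. Suppose that $\zeta(x)-\zeta(y)-\omega(|x-y|)$ has a positive maximum on $\{|x-y|\le2/b\}$. Since $|\zeta|<1$, the maximum is attained with $0<|x-y|<2/b$. There $\nabla\zeta(x)=\nabla\zeta(y)=\omega'e$, where $e=(x-y)/|x-y|$.

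Put $D=\nabla^2\zeta(x)-\nabla^2\zeta(y)$. Moving $x$ and $y$ together shows that $D\le0$. Moving them apart along $e$ shows that $De\cdot e\le4\omega''=-2b^2$. By \eqref{eq:Phi},
$$\eps^2\tr\bigl(\Phi''(\eps\omega'e)D\bigr)\le-2\eps^2b^2\bigl(1+(\eps b)^{m-2}\bigr)=-4\theta.$$
By \eqref{eq:EL}, the left side equals $\eps\gamma(\zeta(x))-\eps\gamma(\zeta(y))-f(x)+f(y)$, which is at least $-2\theta$. This is a contradiction. Hence $|\nabla\zeta|\le2b$, and
\begin{equation}\label{eq:sup}
\|\Phi(P)\|_\infty\le C\|f\|_\infty.
\end{equation}

These bounds keep $\zeta$ away from $\pm1$ and make \eqref{eq:EL} uniformly elliptic. The De Giorgi and Schauder estimates \cite[Chapters 6, 8 and 13]{GT} then bound all derivatives of $\zeta$. The linearized operator $\eps\gamma'-\eps^2\Div(\Phi''\nabla\,\cdot)$ is invertible, so the continuity method along $sf$, $0\le s\le1$, gives a solution. It is the maximizer by concavity, and $\N_\eps(f)\ge0$ gives the $L^1$ bound.

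For $p<\infty$ we use Marcinkiewicz's interpolation argument. Given $\theta>0$, choose a smooth $\tilde f$ with $|\tilde f|\le2\theta$ and $|f-\tilde f|\le|f|\mathbf 1_{\{|f|>\theta\}}$. By \eqref{eq:sup}, $\Phi(P)\le C_1\theta+C_1\Phi(P-\tilde P)$. Thus \eqref{eq:mono} yields
$$\bigl|\{\Phi(P)>2C_1\theta\}\bigr|\le\frac C\theta\int_{\{|f|>\theta\}}|f|.$$
Integration against $\theta^{p-1}d\theta$ completes the proof.
\end{proof}

\begin{lemma}[dissipation]\label{lem:diss}
Let $f$ be smooth and let $\zeta$ solve \eqref{eq:EL}. For $U\in W^{1,1}$ and $A\in W^{1,2}$,
$$\pr{f}{U(\zeta)}\le C\int(\eps+\Phi(P))|\nabla U|,\qquad\pr{f}{A(A(\zeta))}\le C\int(\eps+\Phi(P))|\nabla A|^2.$$
\end{lemma}

\begin{proof}
By density we may take $U$ and $A$ smooth. For smooth $\eta$, equation \eqref{eq:EL} gives
\begin{equation}\label{eq:test}
\pr{f}{\eta}=\eps\int\gamma(\zeta)\eta+\int\Phi'(P)\cdot\eps\nabla\eta.
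\end{equation}
For $\eta=U(\zeta)$ we have $\eps\nabla\eta=U(P)+(\nabla U)^{\top}P$. Therefore
$$\pr{f}{U(\zeta)}=-\int\bigl(\eps B(\zeta)+\Phi(P)\bigr)\Div U+\int\Phi'(P)\cdot(\nabla U)^{\top}P,$$
and the first inequality follows from \eqref{eq:Phi}.

Now take $\eta=A(w)$ with $w=A(\zeta)$. Since $\gamma^2\le\gamma'$,
$$\int\gamma(\zeta)A(w)=-\int\gamma'(\zeta)w^2-\int\gamma(\zeta)w\Div A\le\frac14\int(\Div A)^2.$$
Put $V=\eps\nabla w$. Then $\eps\nabla\eta=A(V)+(\nabla A)^{\top}V$ and $A(P)=V-(\nabla A)^{\top}P$. After integration by parts along $A$, the last term of \eqref{eq:test} becomes
$$-\int\Phi''(P)\bigl(V-(\nabla A)^{\top}P\bigr)\cdot V+\int\Phi'(P)\cdot\bigl((\nabla A)^{\top}V-V\Div A\bigr).$$
By \eqref{eq:Phi}, this is at most
$$\int\varpi\bigl(-|V|^2+C|\nabla A||P||V|\bigr)\le C\int\Phi(P)|\nabla A|^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:FP}]
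Write $\mathcal L=b\cdot\nabla+\frac12\Sigma:\nabla^2$, where $\Sigma=\sum_iA_i\otimes A_i$ and $b=U+\frac12\sum_i(A_i\cdot\nabla)A_i$. By Sobolev embedding there is a finite $\beta>p'$ with $b\in L^1_tL^\beta$ and $\Sigma\in L^1_tW^{1,\beta}$. Define $\sigma>1$ by $1/\sigma=1/p+1/\beta$, and choose $m\ge\sigma'$.

Let $f_\delta=J_\delta f$. For smooth $\zeta$,
\begin{gather*}
\pr{f}{\mathcal LJ_\delta\zeta}=\pr{f_\delta}{\mathcal L\zeta}+\pr{R_\delta}{\nabla\zeta},\\
R_\delta=J_\delta(fb)-bf_\delta-\tfrac12\Div\bigl(J_\delta(f\Sigma)-\Sigma f_\delta\bigr).
\end{gather*}
By Lemma \ref{lem:DL} and dominated convergence, $R_\delta\to0$ in $L^1_tL^\sigma$. Choose $\delta=\delta(\eps)\le\eps$ such that $\|R_\delta\|_{L^1_tL^\sigma}\le\eps^2$.

Let $\zeta(t)$ be the maximizer for $f_\delta(t)$. Lemma \ref{lem:max} gives $\|\nabla\zeta\|_m\le C/\eps$, so $\int_0^T|\pr{R_\delta}{\nabla\zeta}|\,dt\le C\eps$. By \eqref{eq:mono}, $\zeta$ is continuous in time with values in $L^2$. The increment of $\N_\eps(f_\delta)$ between times $s$ and $t$ lies between $\pr{\zeta(s)}{f_\delta(t)-f_\delta(s)}$ and $\pr{\zeta(t)}{f_\delta(t)-f_\delta(s)}$. Hence this absolutely continuous function of time has derivative
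$$\pr{\zeta}{\partial_tf_\delta}=\pr{f_\delta}{\mathcal L\zeta}+\pr{R_\delta}{\nabla\zeta}+\pr{J_\delta Q-J_\delta(\mu f)}{\zeta}.$$
Note that $J_\delta(\mu f)-\mu f_\delta\to0$ in $L^1_{t,x}$. With $\Gamma=|\nabla U|+\sum_i|\nabla A_i|^2\in L^1_tL^{p'}$, Lemma \ref{lem:diss} gives
\begin{equation}\label{eq:almost}
\begin{split}
\N_\eps(f_\delta(t))&\le\|f(0)\|_1+\int_0^t\|Q\|_1\,ds\\
&\quad+\int_0^t\!\!\int\bigl(C\Gamma\,\Phi(P)+\mu\,(|f_\delta|-f_\delta\zeta)\bigr)+o(1)
\end{split}
\end{equation}
as $\eps\to0$. At each time, $\N_\eps(f_\delta)\to\|f\|_1$, and so
$$\int\bigl(\Phi(P)+|f_\delta|-f_\delta\zeta\bigr)\le\|f_\delta\|_1-\N_\eps(f_\delta)\to0.$$
The nonnegative functions $\Phi(P)$ and $|f_\delta|-f_\delta\zeta$ are bounded in $L^p$, uniformly in time. By Lemma \ref{lem:product} and dominated convergence, the double integral in \eqref{eq:almost} tends to zero.
\end{proof}

\subsection{The two-point equation}

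\begin{lemma}[correlations]\label{lem:two}
Let $0\le\lambda\in L^1_tL^{p'}$ and $S\in L^1(0,T;L^2(\Omega;L^1))$, and let $\varrho$ be a weak $L^p$ solution of \eqref{eq:damped}. Then $f(t,x,y)=\E[\varrho(t,x)\varrho(t,y)]$ solves \eqref{eq:FP} on $\T^{2n}$ with
\begin{gather*}
U=u\oplus u,\qquad A_i=a_i\oplus a_i,\qquad\mu=\lambda(x)+\lambda(y),\\
Q=\E[S(x)\varrho(y)+\varrho(x)S(y)].
\end{gather*}
Consequently,
\begin{equation}\label{eq:two}
\E\pr{\varrho(t)}{\psi}^2\le\|\psi\|_\infty^2\Bigl(\|\varrho_0\|_1^2+2\int_0^t\E\bigl[\|S\|_1\|\varrho\|_1\bigr]ds\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality in $\Omega$, $\|f(t)\|_p\le\|\varrho(t)\|_{\X^p}^2$. The process $\pr{\varrho}{\psi}$ has drift in $L^1_tL^2_\omega$ and It\^o integrands in $L^2_{t,\omega}$, so its supremum in time is square integrable. We may thus take expectations in It\^o's formula for $\pr{\varrho}{\psi_1}\pr{\varrho}{\psi_2}$. This gives \eqref{eq:FP} for $\psi_1\otimes\psi_2$, and such products span a dense subspace of $C^2(\T^{2n})$. Proposition \ref{prop:FP} now gives \eqref{eq:two}.
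\end{proof}

\subsection{Strong convergence for regular data}
Choose smooth fields $u^k\to u$ and $a_i^k\to a_i$ in the norms of \eqref{eq:hyp}. If $p=\infty$, arrange also that $\Lambda^k\to\Lambda$ in $L^1$, using Lemma \ref{lem:Lambda}. For a large constant $K=K(n,p)$, set
\begin{equation}\label{eq:lambda}
\lambda=K\Bigl(\sqrt{1+|u|^2+|\nabla u|^2}+\sum_i\bigl(|a_i|^2+|\nabla a_i|^2\bigr)\Bigr).
\end{equation}
If $p=\infty$, add $K\sqrt{1+\Lambda^2}$ to $\lambda$. Define $\lambda^k$ in the same way from $u^k,a_i^k$. Then $\lambda^k$ is smooth and $\lambda^k\to\lambda$ in $L^1_tL^{p'}$.

\begin{proposition}[strong convergence]\label{prop:strong}
Fix regular data $(\varrho_0,S)$, and let $\varrho^k$ be the classical solution of \eqref{eq:damped} with coefficients $u^k,a_i^k,\lambda^k$. There is a weak $L^p$ solution $\varrho$ of \eqref{eq:damped} such that $\varrho^k(t)\to\varrho(t)$ in $L^2(\Omega\times\T^n)$ for every $t$, and $\lambda^k\varrho^k\to\lambda\varrho$ in $L^1(\Omega\times(0,T)\times\T^n)$.
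\end{proposition}

\begin{proof}
Let $\ell\ge2p$ be an even integer, or let $\ell=\infty$ if $p=\infty$. Then
\begin{equation}\label{eq:ell}
\frac2\ell+\frac1{p'}\le1,\qquad\text{equivalently}\qquad\frac1\ell+\frac1{2p'}\le\frac12.
\end{equation}
Put $f^k=\E[\varrho^k(x)\varrho^k(y)]$ and $g^k=\E(\varrho^k)^2$. Weak solutions are unique by \eqref{eq:two}, so we may pass to subsequences freely. In computations at fixed $k$ we drop the index.

\smallskip\emph{Step 1: moment bound.}
Let $a_i+2c_i$ denote the operator $g\mapsto a_i(g)+2c_ig$. It\^o's formula gives
\begin{equation}\label{eq:g}
\partial_tg+u(g)+2(\Div u+\lambda)g=\frac12\sum_i(a_i+2c_i)^2g+2\E[S\varrho],
\end{equation}
where $2|\E[S\varrho]|\le C+g$. If $\ell<\infty$, integration by parts and Young's inequality give
$$\int g^{\ell-1}(a_i+2c_i)^2g=\int\bigl(c_ig^{\ell-1}-a_i(g^{\ell-1})\bigr)\bigl(a_i(g)+2c_ig\bigr)\le C_\ell\int c_i^2g^\ell.$$
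For large $K$, the damping absorbs these terms and those containing $\Div u$. Hence $\frac d{dt}\int g^\ell\le C\int(1+g^\ell)$. If $\ell=\infty$, the zeroth order coefficient in \eqref{eq:g} is $\Lambda+\sum_ic_i^2-2\Div u-2\lambda\le0$, and the maximum principle applies. In both cases
\begin{equation}\label{eq:moment}
\sup_{k,t}\|g^k(t)\|_\ell<\infty.
\end{equation}

\smallskip\emph{Step 2: weak limits.}
Along a subsequence, $\varrho^k\rightharpoonup\varrho$ in $L^2(\Omega\times(0,T)\times\T^n)$. By \eqref{eq:moment} and the strong convergence of the coefficients, all integrals in the weak formulation converge weakly in $L^2(\Omega)$. Thus, for a suitable version, $\varrho^k(t)\rightharpoonup\varrho(t)$ for every $t$. The limit is a weak solution and is bounded in $\X^{2\ell}$.

Likewise, $f^k(t)$ converges weakly for every $t$ to a solution of \eqref{eq:FP}. Its source is $\E[S(x)\varrho(y)+\varrho(x)S(y)]$, because this expression is linear in $\varrho$. By Lemma \ref{lem:two} and Proposition \ref{prop:FP}, the limit is $f=\E[\varrho(x)\varrho(y)]$.

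\smallskip\emph{Step 3: energy near the diagonal.}
Write $D_if=\Div(fA_i)$. Let $\eta=\eps^{-n/2}\eta_0((y-x)/\eps)$, where $0\le\eta_0\in C_c^\infty(B_2)$ equals one on $B_1$ and $\eps$ is small. At fixed $k$,
$$\partial_tf+\Div(fU)+\mu f=\frac12\sum_iD_i^2f+Q.$$
Multiply by $\eta^2f$ and use $A_i(\eta^2f)=\eta^2D_if-\eta^2f\Div A_i+2\eta fA_i(\eta)$. This gives
\begin{multline*}
\frac12\frac d{dt}\int\eta^2f^2+\frac14\sum_i\int\eta^2|D_if|^2\le\int\eta^2|fQ|\\
+C\int f^2\Bigl(\eta|U(\eta)|+\eta^2|\Div U|+\sum_i\bigl(|A_i(\eta)|^2+\eta^2(\Div A_i)^2\bigr)\Bigr).
\end{multline*}
Change variables by $y=x+\eps z$, and put $\Delta_\eps X=\eps^{-1}(X(x+\eps z)-X(x))$. Then
$$|U(\eta)|\le C\eps^{-n/2}|\Delta_\eps u|,\qquad|A_i(\eta)|\le C\eps^{-n/2}|\Delta_\eps a_i|.$$
For each $z$ we have $\|\Delta_\eps X\|_\beta\le|z|\|\nabla X\|_\beta$ and $\|f(\cdot,\cdot+\eps z)\|_\ell\le\|g\|_\ell$. H\"older's inequality, \eqref{eq:ell} and \eqref{eq:moment} yield
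\begin{equation}\label{eq:energy}
\eps^{-n}\int_0^T\!\!\int_{|x-y|<\eps}|D_i^kf^k|^2\le C,
\end{equation}
uniformly in $k$ and $\eps$.

Letting $k\to\infty$, the same bound holds for the distribution $D_if$. Letting instead $\eps\to0$ at fixed $k$, we find that $(a_i^k+2c_i^k)g^k$ is bounded in $L^2_{t,x}$.

\smallskip\emph{Step 4: restriction to the diagonal.}
Let $g=\E\varrho^2$. On $(0,T)\times\T^n\times B_1$, define
$$f_\eps(t,x,z)=f(t,x,x+\eps z),\qquad H_{i,\eps}(t,x,z)=(D_if)(t,x,x+\eps z).$$
Translations are continuous on $L^2(\Omega\times\T^n)$. Hence $f_\eps(t)\to g(t)$ in $L^1$ for every $t$, with a uniform bound in $L^\ell$. By \eqref{eq:energy}, $H_{i,\eps}$ is bounded in $L^2$.

For $\Psi\in C_c^\infty(\T^n\times B_1)$, let $\Psi^\eps(x,y)=\eps^{-n}\Psi(x,(y-x)/\eps)$. Then
$$(X\oplus X)(\Psi^\eps)=\eps^{-n}\bigl(X\cdot\nabla_x\Psi+\Delta_\eps X\cdot\nabla_z\Psi\bigr).$$
Here $\Delta_\eps u\to(\nabla u)z$ in $L^1_tL^{p'}$ and $\Delta_\eps a_i\to(\nabla a_i)z$ in $L^2_tL^{2p'}$. Moreover,
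$$\int(\nabla X)z\cdot\nabla_z\Psi\,dz=-\Div X\int\Psi\,dz.$$
Testing $D_if$ with $\Psi^\eps$ times a function of $t$, we conclude that $H_{i,\eps}$ converges weakly in $L^2$ to
$$H_i=\Div(ga_i)+c_ig.$$
In particular $H_i\in L^2_{t,x}$, and it does not depend on $z$.

Now test \eqref{eq:FP} with $\Psi^\eps$, where $\Psi=\psi(x)\eta_1(z)$ and $\int\eta_1=1$. Write $\pr{f}{A_i^2\Psi^\eps}=-\pr{D_if}{A_i(\Psi^\eps)}$. This is justified by density, since $A_i(\Psi^\eps)\in W^{1,2p'}$, while $fA_i$ and $D_if$ are in $L^2$ near the diagonal. In the variables $(x,z)$, this term pairs a weakly convergent sequence in $L^2$ with a strongly convergent one. The remaining terms converge by Lemma \ref{lem:product}. We obtain, for every $t$,
\begin{equation}\label{eq:gweak}
\begin{split}
\pr{g(t)}{\psi}&=\pr{\varrho_0^2}{\psi}+\int_0^t\pr{g}{u(\psi)-(\Div u+2\lambda)\psi}ds\\
&\quad-\frac12\sum_i\int_0^t\pr{H_i}{a_i(\psi)-c_i\psi}ds+2\int_0^t\pr{\E[S\varrho]}{\psi}ds.
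\end{split}
\end{equation}

\smallskip\emph{Step 5: convergence of norms.}
Equation \eqref{eq:gweak} is the weak form of \eqref{eq:g}. By \eqref{eq:moment} and the last assertion of Step 3, $g^k(t)$ converges weakly for every $t$, along a subsequence, to another solution $\bar g(t)$ of \eqref{eq:gweak}. The difference $e=\bar g-g\in L^\infty_tL^\ell$ solves \eqref{eq:gweak} with zero datum and source. From now on $H_i$ denotes $\Div(ea_i)+c_ie\in L^2_{t,x}$.

Compute $\frac d{dt}\|J_\delta e\|_2^2$ by testing with $J_\delta^2e$. By Lemma \ref{lem:DL} and \eqref{eq:ell}, $a_i(J_\delta^2e)\to H_i-2c_ie$ in $L^2_{t,x}$, and
$$\int_0^t\pr{e}{u(J_\delta^2e)}ds\to-\frac12\int_0^t\!\!\int e^2\Div u.$$
Therefore
\begin{align*}
\frac12\|e(t)\|_2^2&=-\int_0^t\!\!\int\Bigl(\bigl(\tfrac32\Div u+2\lambda\bigr)e^2+\tfrac12\sum_iH_i(H_i-3c_ie)\Bigr)\\
&\le\int_0^t\!\!\int\Bigl(\tfrac32|\Div u|+\tfrac98\sum_ic_i^2-2\lambda\Bigr)e^2\le0.
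\end{align*}
Thus $\E\|\varrho^k(t)\|_2^2\to\E\|\varrho(t)\|_2^2$, and the weak convergence in Step 2 is strong. The convergence of $\lambda^k\varrho^k$ follows from \eqref{eq:moment} and Lemma \ref{lem:product}.
\end{proof}

\subsection{Approximation of an arbitrary weak solution}

\begin{proposition}[smooth approximation]\label{prop:approx}
In the setting of Theorem \ref{thm:main}, let $\rho$ be a weak $L^p$ solution and fix $\tau\in[0,T]$. There are indices $k_j\to\infty$ and classical solutions $\varrho_j$ of \eqref{eq:damped}, with fields $u^{k_j},a_i^{k_j}$, zero damping and sources $s_j$, such that:
\begin{enumerate}
\item $\varrho_j\to\rho$, $\lambda^{k_j}\varrho_j\to\lambda\rho$ and $s_j\to0$ in $L^1(\Omega\times(0,T)\times\T^n)$;
\item $\varrho_j(t)\to\rho(t)$ in $L^1(\Omega\times\T^n)$ for $t=0$ and $t=\tau$;
\item $\sup_t\|\varrho_j(t)\|_1\le M_j$, where $(M_j)$ converges in $L^1(\Omega)$.
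\end{enumerate}
\end{proposition}

\begin{proof}
The process $\rho$ solves \eqref{eq:damped} with $\lambda$ from \eqref{eq:lambda} and with $S=\lambda\rho$. By Minkowski's and H\"older's inequalities, $S\in L^1(0,T;L^2(\Omega;L^1))$. Truncation and spatial mollification give regular data $(\rho_{0,j},S_j)$ with $\rho_{0,j}\to\rho_0$ in $L^1$ and $S_j\to S$ in that space. Let $\varrho_j^k\to\tilde\varrho_j$ be the solutions given by Proposition \ref{prop:strong}.

Apply \eqref{eq:L1} to $\varrho_j^k$ and to $\varrho_j^k-\varrho_{j'}^k$, and let $k\to\infty$. We find that:
\begin{itemize}
\item $\tilde\varrho_j(t)$ is bounded in $L^2(\Omega;L^1)$, uniformly in $j$ and $t$;
\item $\tilde\varrho_j(t)$ is Cauchy in $L^1(\Omega\times\T^n)$, uniformly in $t$;
\item $\lambda\tilde\varrho_j$ is Cauchy in $L^1(\Omega\times(0,T)\times\T^n)$.
\end{itemize}
The difference $\rho-\tilde\varrho_j$ is a weak $L^p$ solution of \eqref{eq:damped} with data $(\rho_0-\rho_{0,j},S-S_j)$. By \eqref{eq:two}, $\E\pr{\rho(t)-\tilde\varrho_j(t)}{\psi}^2\to0$. Hence the two Cauchy sequences converge to $\rho(t)$ and $\lambda\rho$.

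Set $\varrho_j=\varrho_j^{k_j}$, with $k_j$ increasing fast enough, and $s_j=S_j-\lambda^{k_j}\varrho_j$. Then (1) and (2) hold. By \eqref{eq:L1}, so does (3), with $M_j=\|\rho_{0,j}\|_1+\int_0^T\|S_j\|_1\,dt$.
\end{proof}

\subsection{The term involving $\Lambda$}
The next estimate plays the role of the forward--backward martingale bounds for symmetric diffusions \cite{LZ}.

\begin{lemma}[uniform bound on $Z$]\label{lem:Z}
Let $Z_\tau^j[\phi]$ be \eqref{eq:Z} formed with $\varrho_j$ and $a_i^{k_j}$. Then $\E|Z^j_\tau[\phi]|\le C\|\phi\|_{L^2_{t,x}}$, with $C$ independent of $j$ and $\phi$.
\end{lemma}

\begin{proof}
We drop the index $j$ from the solution and the coefficients. Let $Y$ be a random variable with $|Y|\le1$, and put $Y_t=\E[Y\mid\mathcal F_t]$. By the Kunita--Watanabe decomposition, the covariation of $Y_t$ and $W^i$ has a density $y_i$ with $\E\int_0^T\sum_iy_i^2\,dt\le1$.

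Let $\vartheta$ be smooth with $\vartheta'$ compactly supported. For $\sigma\in\R$, put $\Xi(t,x,\sigma)=\vartheta(e^\sigma\varrho(t,x))$. Introduce the fields $\tilde u=u+(\Div u)\partial_\sigma$ and $\tilde a_i=a_i+c_i\partial_\sigma$ on $\T^n\times\R$. Their divergences are $\Div u$ and $c_i$. The chain rule gives
$$d\Xi+\tilde u(\Xi)\,dt+\sum_i\tilde a_i(\Xi)\circ dW^i=e^\sigma\vartheta'(e^\sigma\varrho)s_j\,dt.$$
Hence $w=\E[Y_t\Xi]$ and $w_i=\E[y_i\Xi]$ satisfy
$$\partial_tw+\tilde u(w)=\sum_i\tilde a_i\bigl(\tfrac12\tilde a_i(w)-w_i\bigr)+\tilde s,$$
where $|w|\le C$, $w_i^2\le C\,\E y_i^2$ and $|\tilde s|\le Ce^\sigma\E|s_j|$.

Multiply by $\eta(\sigma)^2w$, where $\eta$ is a cut-off equal to one on $[-1,1]$, and integrate. Since $|\tilde u(\eta)|\le C|\Div u|$ and $|\tilde a_i(\eta)|\le C|c_i|$, Young's inequality gives
$$\sum_i\int_0^T\!\!\iint\eta^2|\tilde a_i(w)|^2\le C\bigl(1+\|\Div u\|_{L^1_{t,x}}+\|c\|^2_{L^2_{t,x}}+\E\|s_j\|_{L^1_{t,x}}\bigr)\le C.$$
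The function $\xi\vartheta'(\xi)$ is bounded, and therefore so is $\partial_\sigma w$. It follows that $a_i(w)$ is bounded in $L^2((0,T)\times\T^n\times(-1,1))$.

Take $\vartheta=G$. Then $\partial_\sigma w$ has the same form as $w$, with $\vartheta=\xi G'$. So both $a_i(w)$ and $\partial_\sigma a_i(w)$ obey this bound. By Sobolev embedding in $\sigma$, the function $w_0=w|_{\sigma=0}=\E[YG(\varrho)]$ satisfies $\|a_i(w_0)\|_{L^2_{t,x}}\le C$. Consequently
$$\E\bigl[YZ^j_\tau[\phi]\bigr]=-\sum_i\int_0^\tau\pr{a_i(w_0\psi)}{\phi_i}dt\le C\|\phi\|_{L^2_{t,x}}.$$
The constant does not depend on $Y$, so we may choose $Y=\sgn Z^j_\tau[\phi]$.
\end{proof}

\subsection{Passing to the limit}
Fix $\tau$, $\psi$ and an admissible $F$. By Section \ref{sec:informal}, $\varrho_j$ satisfies \eqref{eq:ren} with $Z^j_\tau[c^{k_j}]$ in place of $Z_\tau$, and with the extra term \eqref{eq:extra} for $S=s_j$. That term tends to zero in $L^1(\Omega)$. The terms at times $0$ and $\tau$ converge because $F$ is Lipschitz.

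For fixed smooth $\phi$, we have $Z^j_\tau[\phi]\to Z_\tau[\phi]$ in $L^1(\Omega)$, since $G$ is bounded and continuous. By Lemma \ref{lem:Z}, the linear map $\phi\mapsto Z_\tau[\phi]$ is bounded from $L^2_{t,x}$ to $L^1(\Omega)$. Thus the limit $Z_\tau$ exists. The same lemma, applied to $c^{k_j}-\phi$, shows that $Z^j_\tau[c^{k_j}]\to Z_\tau$.

The integrands of the other $ds$ integrals converge in measure. By \eqref{eq:lambda}, they are dominated by $C\lambda^{k_j}(1+|\varrho_j|)$, which converges in $L^1$. These integrals therefore converge in $L^1(\Omega)$.

By the same argument, each It\^o integrand $I_j$ converges in $L^1(\Omega\times(0,T))$ to the corresponding integrand $I$ of \eqref{eq:ren}. The Cauchy--Schwarz inequality gives
$$I_j^2\le C(1+M_j)\pr{\lambda^{k_j}}{1+|\varrho_j|}.$$
Along a subsequence, the right side converges in $L^1(0,T)$ almost surely. Along a further subsequence, $I_j\to I$ in $L^2(0,T)$ almost surely. Hence the stochastic integrals converge in probability. This proves (b).

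For (a), take an even admissible $F$ equal to $|\xi|$ for $|\xi|\ge1$. Apply the identity for $\varrho_j$ to $\eps F(\cdot/\eps)$, and let $\eps\to0$ at fixed $j$. The corresponding functions $G$ and $\xi^2F''$ tend to zero uniformly. So $|\varrho_j|$ is a weak solution with source $s_j\sgn\varrho_j$, and we let $j\to\infty$ as above.

Finally, suppose $\Lambda\in L^1$. By Lemma \ref{lem:Lambda}, we can let $\phi\to c$ in $L^2$ in such a way that $\sum_i\Div(\phi_ia_i)\to\Lambda$ in $L^1$. This gives \eqref{eq:Zclassical} and completes the proof of Theorem \ref{thm:main}.\qed

\section{Uniqueness and a priori estimate}\label{sec:cor}

\subsection{Uniqueness, proof of Corollary \ref{cor:uniq}}
Lift the difference of two solutions to the torus as in Section \ref{sec:torus}. Then apply \eqref{eq:two} with $\lambda=0$, $S=0$ and $\varrho_0=0$. Lemma \ref{lem:two} uses no condition on $\Lambda$.\qed

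\subsection{A priori estimate, proof of Corollary \ref{cor:mass}}
Test the equation for $|\rho|$ with $\psi=1$. If $\rho_0\ge0$, then $\rho$ and $|\rho|$ have the same datum, so they coincide by uniqueness.\qed

\subsection{General nonlinearities, proof of Corollary \ref{cor:F}}
By mollification, \eqref{eq:ren} holds for $F\in C^2$ with $F''$ compactly supported. In general, define $F_R$ by $F_R(0)=F(0)$ and $F_R'=\chi(\cdot/R)F'$, where $\chi$ is a cut-off equal to one near zero. The function $F_R$ and the associated $G_R$ are bounded by $C(1+|\xi|)$, and $|\xi^2F_R''|\le\xi^2|F''|+C|\xi|$. Dominated convergence and the It\^o isometry allow us to let $R\to\infty$.\qed

\section{Sharpness, proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We work on the unit disc, with polar coordinates $(r,\vartheta)$. The noise will carry mass from two opposite cones into the origin, where densities of opposite sign cancel.

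\subsection{The vector fields}
Choose $\alpha\ge0$ and $\kappa>0$ such that $w=r^{-\alpha}\in L^p(B_1)$ and
\begin{equation}\label{eq:cap}
\alpha+2\kappa<2.
\end{equation}
Take $(\alpha,\kappa)$ close to $(2/p,1/p')$, with $\alpha=0$ if $p=\infty$. Then $\beta=\alpha+\kappa-1$ is close to $1/p$. Since $q<2p'$, we can ensure that
\begin{equation}\label{eq:int}
r^{\beta-1}\in L^q(B_1),\qquad r^{2\beta-1},\ r^\beta\in L^{p'}(B_1).
\end{equation}

Let $g_1,g_2$ be smooth $\pi$-periodic functions supported in $[-\pi/4,\pi/4]+\pi\mathbb Z$, with $g_1=\vartheta$ and $g_2=1$ for $|\vartheta|\le\pi/8$. Let $\chi(r)$ be a cut-off equal to one on $[0,\frac12]$ and to zero on $[\frac34,\infty)$. Set
$$\Psi_i=\chi(r)r^\kappa g_i(\vartheta),\qquad a_i=w^{-1}\nabla^\perp\Psi_i,\qquad\rho_0=w\sgn(x_1)\mathbf 1_{B_1}.$$
The fields are odd, and they are divergence-free if $p=\infty$.

Define smooth odd fields $a_i^k$ by multiplying $\Psi_i$ by $\chi_0(kr)$, where $\chi_0$ is smooth, $\chi_0=0$ on $[0,1]$ and $\chi_0=1$ on $[2,\infty)$. Uniformly in $k$, we have $|a_i^k|\le Cr^\beta$ and $|\nabla a_i^k|\le Cr^{\beta-1}$. By \eqref{eq:int} and dominated convergence, $a_i^k\to a_i$ in $W^{1,q}$. In the same way, $a_i^k(\psi)\to a_i(\psi)$ and $L^k\psi\to L\psi$ in $L^{p'}$.

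Since $\Div(\rho_0a_i^k)=0$, we have $\pr{\rho_0}{a_i^k(\psi)}=\pr{\rho_0}{L^k\psi}=0$. Letting $k\to\infty$ shows that $\rho_0$ is a stationary solution.

\subsection{A second solution}
Let $\lambda^k\ge0$ be smooth, radial and supported in $\{1/k\le r\le4/k\}$, with $w\lambda^k\ge k^2$ for $2/k\le r\le3/k$. Solve
$$d\Theta^k+\lambda^k\Theta^k\,dt+\sum_ia_i^k(\Theta^k)\circ dW^i=0,\qquad\Theta^k(0)=1.$$
The solution is even and satisfies $0\le\Theta^k\le1$. Both $w\mathbf 1_{B_1}\Theta^k$ and $\rho^k=\rho_0\Theta^k$ solve \eqref{eq:damped} with $S=0$. The first of these equations gives $\int_0^T\!\int w\lambda^k\Theta^k\le\int_{B_1}w$. Since $\lambda^k\rho^k$ is odd and supported in $B_{4/k}$,
$$\int_0^T\bigl|\pr{\lambda^k\rho^k}{\psi}\bigr|\,dt\le C\|\nabla\psi\|_\infty/k.$$
The damping therefore disappears in the limit. If $\Theta$ is a weak-$*$ limit point of $\Theta^k$, then $\rho=\rho_0\Theta$ is a weak $L^p$ solution of \eqref{eq:main} with datum $\rho_0$.

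\subsection{Loss of mass}
Suppose that $\E\|\rho(t)\|_1=\|\rho_0\|_1$ for all $t$. Then $\E\Theta=1$ on $B_1$. Along the subsequence, $v^k=\E\Theta^k\le1$ tends to $1$ weakly, and hence strongly in $L^2(w\,dx\,dt)$.

We have $\partial_tv^k=L^kv^k-\lambda^kv^k$ and $\Div(wa_i^k)=0$. This gives the energy identity
\begin{gather*}
\int_{B_1}w\,v^k(t)^2+E_k(t)=\int_{B_1}w,\\
E_k(t)=\int_0^t\!\!\int_{B_1}w\Bigl(\sum_i|a_i^k(v^k)|^2+2\lambda^k(v^k)^2\Bigr).
\end{gather*}
Since $E_k$ is nondecreasing and its time average tends to zero, $E_k(T/2)\to0$.

On the sector $|\vartheta|\le\pi/8$, $2/k\le r\le1/2$, a direct computation gives
$$r^{\kappa-1}\partial_rv=w\bigl(\vartheta a_2^k(v)-a_1^k(v)\bigr).$$
Hence $r^{\alpha+2\kappa-2}|\partial_rv|^2\le Cw\sum_i|a_i^k(v)|^2$ there. For $r_1\in(2/k,3/k)$ and $r_2\in(\frac14,\frac12)$, along each ray of the sector,
$$v(r_2)^2\le2v(r_1)^2+2\int_{2/k}^{1/2}r^{\alpha+2\kappa-1}|\partial_rv|^2\,dr\int_0^1r^{1-\alpha-2\kappa}\,dr.$$
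The last integral is finite by \eqref{eq:cap}. Apply this to $v=v^k$, average in $r_1$ using $w\lambda^k\ge k^2$, and integrate in $r_2$, $\vartheta$ and $t$. We obtain
$$\int_0^{T/2}\!\!\int_{\{|\vartheta|\le\pi/8,\ 1/4<r<1/2\}}(v^k)^2\le CE_k(T/2)\to0.$$
This contradicts $v^k\to1$. So $\E\|\rho(t)\|_1<\|\rho_0\|_1$ for some $t$.

If $p=\infty$, then $|\rho|\le1$, so $\E\|\rho(t)\|_2^2<\|\rho_0\|_2^2$. This violates \eqref{eq:ren} with $\psi=1$ and any admissible $F$ equal to $\xi^2$ on $[-1,1]$.

\subsection{Transfer to $M$}
Every Riemannian manifold has charts in which the volume density is constant \cite[Lemma 2.3]{GK}. After a dilation, such a chart contains $B_2\times B_2\subset\R^2\times\R^{d-2}$. Multiply the fields by a cut-off in the last $d-2$ variables that equals one on $B_1$, and multiply the solutions by the indicator function of that ball. The fields are tangent to the two-dimensional slices, so all the stated properties persist.\qed

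\appendix
\section{Some technical results}

All functions below are defined on a flat torus. The first lemma is \cite[Lemma II.1]{DL}, see also \cite[Lemma 2.3]{Lions}.

\begin{lemma}[DiPerna--Lions]\label{lem:DL}
Let $f\in L^\alpha$ and $X\in W^{1,\beta}$, where $\beta<\infty$ and $1/\sigma=1/\alpha+1/\beta\le1$. Then $\Div(J_\delta(fX)-XJ_\delta f)$ is bounded in $L^\sigma$ by $C\|f\|_\alpha\|X\|_{W^{1,\beta}}$, and it tends to zero in $L^\sigma$ as $\delta\to0$.
\end{lemma}

\begin{lemma}[approximation of $\Lambda$]\label{lem:Lambda}
Let $a_i\in L^2_tW^{1,2}$ and $\Lambda\in L^1_{t,x}$. There are $\phi_i^k$ and $a_i^k$, smooth in $(t,x)$, such that $\phi_i^k\to c_i$ in $L^2_{t,x}$ and $a_i^k\to a_i$ in $L^2_tW^{1,2}$, and both $\sum_i\Div(\phi_i^ka_i)$ and $\sum_i\Div(a_i^k\Div a_i^k)$ tend to $\Lambda$ in $L^1_{t,x}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:DL}, $\sum_i\Div(a_iJ_\delta c_i)-J_\delta\Lambda\to0$ in $L^1_{t,x}$. Next,
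$$\Div\bigl((J_\delta a_i-a_i)J_\delta c_i\bigr)=(J_\delta c_i-c_i)J_\delta c_i+(J_\delta a_i-a_i)\cdot\nabla J_\delta c_i.$$
This tends to zero in $L^1_{t,x}$, because $\|J_\delta a_i-a_i\|_2\le\delta\|\nabla a_i\|_2$ and $\delta\nabla J_\delta c_i\to0$ in $L^2_{t,x}$. At fixed $\delta$, a further mollification in time converges in $L^2_tC^2_x$. A diagonal choice concludes the proof.
\end{proof}

\begin{lemma}[products]\label{lem:product}
Let $1<p\le\infty$. If $f_k\to f$ in $L^1$, $\sup_k\|f_k\|_p<\infty$ and $g_k\to g$ in $L^{p'}$, then $f_kg_k\to fg$ in $L^1$.
\end{lemma}

\begin{proof}
Since $p'<\infty$, we can approximate $g$ in $L^{p'}$ by bounded functions. The claim then follows from H\"older's inequality.
\end{proof}

\end{document}
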